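\documentclass{amsart}

\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fG}{\mathsf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\Fvp}{\F_{\varphi}}
\newcommand{\dc}{\circledast}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

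\title[Twisted homology of free $E_\infty$-algebras]{A short computation of the twisted homology of free $E_{\infty}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of C.~Bernard's theorem that the twisted homology of a
free $E_\infty$-algebra is a free commutative algebra on admissible composites
of Dyer--Lashof operations. The proof covers every Picard groupoid, every field
of odd characteristic, and unbounded complexes. It uses neither spectral
sequences nor Adem relations, and it does not assume the untwisted theorem. The
work usually done by the Adem relations is done by counting the $p+1$ lines in
$\F_p^2$.

We then deduce the functorial form of the theorem, correcting one sign in the
twisted Adem relations that enter its statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The natural operations on the homology of $E_\infty$-algebras are classified by
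the homology of free $E_\infty$-algebras. For mod $p$ coefficients, this
homology is a free commutative algebra on certain composites of Dyer--Lashof
operations. Bernard \cite{Ber} extended this description to chain complexes
graded by a Picard groupoid, with a rank one system of coefficients $\Fvp$.
Operations indexed by half-integers then appear, for instance in the homology of
symmetric groups with coefficients in the sign representation. Our aim is to
prove this theorem directly, using the homology of finite groups and the first
properties of Steenrod operations.

\subsection{Overview of earlier proofs}
The classical computation, due to Dyer--Lashof \cite{DL} and May \cite{CLM},
rests on the Serre spectral sequence of a path fibration. Bernard's proof is an
algebraic counterpart. It requires the behavior of the operations under
suspension, a Kudo transgression theorem, a model spectral sequence, and a new
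comparison theorem. One can also obtain results with sign coefficients by
building on the classical computation, as Guerra--Salvatore--Sinha do
\cite{GuSS}, but the spectral sequence argument then remains as an input.

The closest model for our argument is Lurie's treatment of the untwisted case at
the prime $2$ \cite[Lectures 4--7 and 21]{Lur}. We follow it in obtaining
generators from Sylow subgroups and independence from a comparison with Steenrod
operations. That route depends on the Adem relations to show that admissible
composites span. At odd primes these relations are the outcome of a long
calculation; see \cite[\S4]{May} and \cite[\S6.1]{Ber}. Here that calculation is
replaced by a degree count, Lemma \ref{lem:straighten}.

\subsection{Overview of results}

\begin{thm}[Informal statement]
Choose a basis $S$ of the $\Fvp$-homology of $X$. The classes $Q^Ix$, for
$x\in S$ and $I$ admissible of sufficiently large excess, freely generate the
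$\Fvp$-homology of $E_\infty(X)$ as a commutative algebra.
\end{thm}

This is the main theorem of \cite[\S7.5]{Ber}, and it is stated precisely as
Theorem \ref{thm:basis}. We take definitions from \cite{Ber}, but no results.
Apart from textbook group homology \cite{Bro}, the proof uses only two standard
facts about Steenrod operations, recorded in Section \ref{subsection:cyclic}.

\begin{thm}[Informal statement]
As a functor of $X$, the $\Fvp$-homology of $E_\infty(X)$ is the free allowable
Dyer--Lashof algebra on the $\Fvp$-homology of $X$.
\end{thm}

This is the reformulation in \cite[\S8.3]{Ber}, and it appears below as
Corollary \ref{cor:free}. The Adem relations are part of the definition of an
allowable algebra, so for this statement alone we quote their classical form
from \cite{May}. The twisted form follows by a change of variables, which also
corrects a sign (Remark \ref{rem:sign}).

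\subsection{Idea of the proof}
It is enough to treat one generator $x$, where the homology is
$\bigoplus_k H_*(\Sigma_k;\F)$ with trivial or sign coefficients. We index
composites of operations by words of natural numbers, ordered
lexicographically. There are four steps.
\begin{enumerate}
\item An inadmissible word is a combination of smaller words. The reason is that
a class in $H^*(C_p\times C_p)$ which is $\GL_2(\F_p)$-invariant up to sign, and
divisible by the $k$th power of one linear form, is divisible by the $k$th
powers of all $p+1$ of them.
\item An admissible word is not a combination of smaller words, as one sees in
the cohomology of a product of copies of $BC_p$.
\item The words generate the algebra, by transfer.
\item The words are primitive for a natural coproduct, which turns linear
independence into algebraic independence.
\end{enumerate}

Step (ii) adapts the argument of Serre and Cartan for the Steenrod algebra
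\cite[Chapters I and VI]{SE}. It involves changing the degree of $x$, a device
also known as shearing \cite{Rie}. The coproduct in (iv), and the primitivity of
the operations, appear for $p=2$ in \cite{GiSS} and \cite[\S2.3]{KM}; testing
injectivity on primitives goes back to \cite{MM}. Restriction to elementary
abelian subgroups and divisibility by products of linear forms are familiar from
the invariant theory of Dickson and M\`ui \cite{Mui}, whose relation to the Adem
relations is studied in \cite{Kec}. We have not found in the literature the use
of this divisibility, as in (i), to dispense with the Adem relations.

\section{Preliminaries}\label{section:preliminaries}

Throughout, $\F$ is a field of characteristic $p>2$ and $m=(p-1)/2$. We write
$y\doteq z$ if $y$ is a unit multiple of $z$. For $q=\pm1$, let $\F(q)$ be the
one-dimensional representation of $\Sigma_k$ on which transpositions act by $q$.

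\subsection{Modules over $\Fvp$}
Fix a Picard groupoid $(\fG,\oplus,\mathbf 1)$ and a homomorphism
$\varphi\colon\Aut(\mathbf 1)\to\F^\times$. Let
$\tr\colon\Aut(g)\to\Aut(\mathbf 1)$ be the canonical isomorphism, and let $g^k$
be the $k$-fold sum of $g$. Functors from $\fG$ to $\Z$-graded chain complexes
over $\F$ form a symmetric monoidal category under Day convolution $\dc$. The
coefficient system $\Fvp$ is the quotient of the unit by the relations
$f=\varphi(f)$. An $\Fvp$-module is thus a functor on which each automorphism
$f$ acts as the scalar $\varphi(\tr f)$. For a module $X$, set
$H_{g,n}(X)=H_n(X(g))$. The $\Fvp$-homology of an arbitrary functor $X$ is the
homology of the module $X\dc\Fvp$, so we work in the category $\Mod_{\Fvp}$ of
modules.

After choosing representatives for $\pi_0\fG$, a module is just a family of
chain complexes, and
$$(X\dc Y)(g)\cong\bigoplus_{[g']+[g'']=[g]}X(g')\otimes_{\F} Y(g'').$$
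Indeed, the summands correspond to the components of the groupoid indexing the
Day convolution. An automorphism in that groupoid is a pair $(f',f'')$ with
$\tr f'\cdot\tr f''=1$, and so it acts trivially. Hence the K\"unneth theorem
holds, and every module receives a quasi-isomorphism from its homology. We
suppress the coherence isomorphisms of $\fG$. Spans and linear independence are
understood after moving elements to the chosen representatives; a different
choice of morphism only changes an element by a unit.

A \emph{line} is a module $L=\Sigma^{g,n}\Fvp$ freely generated by one cycle $x$
of bidegree $(g,n)$. A \emph{basis} of a module with zero differential is a set
of elements exhibiting it as a direct sum of lines. The braiding of $L\dc L$ is
multiplication by the \emph{sign}
$$q(x)=(-1)^n\chi(g),$$
where $\chi(g)=\pm1$ is the value of $\varphi\circ\tr$ on the braiding of
$g\oplus g$. Signs are multiplicative, and $\Sigma_k$ acts on the line
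$L^{\dc k}$ as it does on $\F(q(x))$. The free commutative algebra $\cS(U)$ on a
bigraded set $U$ therefore has as a basis the monomials in which no element of
sign $-1$ is repeated.

\subsection{Free $E_\infty$-algebras}\label{subsection:free}
Let $\cC$ be an $E_\infty$-operad, such as the chains on the little
$\infty$-disks operad used in \cite{Ber}. Each $\cC(k)$ is a projective
resolution of $\F$ over $\F[\Sigma_k]$, and composition respects the
augmentations. The homology of a $\cC$-algebra is a commutative algebra. The
free $\cC$-algebra is
$E_\infty(X)=\bigoplus_k\cC(k)\otimes_{\Sigma_k}X^{\dc k}$, with homology
$$A(X)\coloneqq H_{*,*}(E_\infty(X))=\bigoplus_{k\geq0}H_*(\Sigma_k;X^{\dc k}).$$
The $k$th summand is said to have \emph{charge} $k$. The functor $A$ inverts
quasi-isomorphisms and commutes with filtered colimits.

Composition in $\cC$ is given by equivariant maps of resolutions. It therefore
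induces the usual maps on group homology for the inclusions
$\Sigma_i\times\Sigma_j\subset\Sigma_{i+j}$ and
$\Sigma_i\wr\Sigma_j\subset\Sigma_{ij}$. (In a wreath product, the group on the
left permutes copies of the group on the right.) Since $(X\oplus Y)^{\dc k}$ is
the sum of the representations induced from $X^{\dc i}\dc Y^{\dc(k-i)}$,
Shapiro's lemma and the K\"unneth theorem show that multiplication is an
isomorphism of algebras
\begin{equation}\label{eq:exp}
A(X)\dc A(Y)\cong A(X\oplus Y).
\end{equation}

\subsection{The cyclic group and Steenrod operations}\label{subsection:cyclic}
Let $W$ be the standard free resolution of $\F$ over $\F[C_p]$, with one
generator $e_a$ in each degree $a\geq0$ \cite[Definition 1.2]{May}. We have
$H^*(C_p)=\Lambda(u)\otimes\F[t]$ with $t=\beta u$, and we write $w_a$ for the
monomial of degree $a$. On homology, the diagonal of $C_p$ is given by
\begin{equation}\label{eq:diag}
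e_a\longmapsto\sum_{b+c=a,\ bc\text{ even}}e_b\otimes e_c.
\end{equation}
If $V$ has basis $\{y_j\}$, then $V^{\dc p}$ is the sum of the trivial
$C_p$-modules spanned by the $y_j^{\otimes p}$ and a free $C_p$-module spanned
by the other tensors. Thus $H_*(C_p;V^{\dc p})$ is spanned by the classes
\begin{equation}\label{eq:cyclic}
e_a\otimes y_j^{\otimes p}\qquad\text{and}\qquad
e_0\otimes y_{j_1}\otimes\dots\otimes y_{j_p}.
\end{equation}

We use the following facts about a space $Y$ and a class $y\in H^d(Y;\F_p)$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Let $Py\in H^{pd}(EC_p\times_{C_p}Y^p)$ be the external power,
represented by the tensor product of the augmentation of $W$ with
$y^{\otimes p}$. Its restriction to $BC_p\times Y$ is a unit multiple of
$t^{md}\times y$ plus terms whose degree in $Y$ exceeds $d$
\cite[Chapter VII]{SE}. This expresses that $P^0=1$ and $P^s=0$ for $s<0$.
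\item\label{S2} The cochains of $Y$, graded negatively, form an algebra over an
$E_\infty$-operad \cite{BF}. The induced product is the cup product, and the
structure map sends $e_{(d-2s)(p-1)-\e}\otimes y^{\otimes p}$ to a unit multiple
of $\beta^\e P^sy$ for $\e=0,1$ \cite[\S\S7--8]{May}.
\end{enumerate}

\section{Dyer--Lashof operations}\label{section:operations}

\subsection{Lower indexing}
Choose a $C_p$-equivariant map of resolutions $W\to\cC(p)$. For a class $y$ of
bidegree $(g,n)$ in the homology of an $E_\infty$-algebra, let
$$D_ay\in H_{g^p,\,pn+a}$$
be the image of $e_a\otimes y^{\otimes p}$ under the structure map. Its sign is
$(-1)^aq(y)$. We set $D_a=0$ for $a<0$. In \cite{Ber}, the operation
$D_{i(p-1)-\e}$ is written $\beta^\e Q_{i(p-1)}$.

\begin{lem}\label{lem:ops}
The operations $D_a$ have the following properties.
\begin{enumerate}
\item $D_a(\lambda y+z)=\lambda^pD_ay+D_az$ for $\lambda\in\F$. Moreover,
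$D_0y=y^p$, and $D_a1=0$ for $a>0$.
\item $D_ay=0$ unless $a=i(p-1)-\e$ with $\e\in\{0,1\}$ and $(-1)^i=q(y)$.
\item (Cartan formula) If $y$ and $z$ have degrees $n$ and $n'$, then
$$D_a(yz)=(-1)^{mnn'}\sum_{b+c=a,\ bc\text{ even}}(-1)^{cn}\,D_by\cdot D_cz.$$
\end{enumerate}
\end{lem}

\begin{proof}
For (i), the mixed terms of $(y+z)^{\otimes p}$ add up to $Nc$, where $c$ is a
cycle and $N\in\F[C_p]$ is the norm. Since $Ne_a$ is a boundary in $W$, the
chain $e_a\otimes Nc=Ne_a\otimes c$ is a boundary. The statements about scalars
and $D_0$ are immediate, and $D_a1$ comes from $A(0)$, which lies in degree $0$.

For (ii), the class $D_ay$ comes from the image of $e_a$ in
$H_a(\Sigma_p;\F(q(y)))$. Multiplication by a primitive root $\gamma$ is an odd
permutation of $\F_p$ normalizing $C_p$. It acts on $H_a(C_p;\F(q(y)))$ by
$q(y)\gamma^{\lceil a/2\rceil}$, and trivially on the homology of $\Sigma_p$.
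The image of $e_a$ thus vanishes unless $\lceil a/2\rceil=im$ with
$(-1)^i=q(y)$.

For (iii), the class $D_a(yz)$ is the image of
$e_a\otimes(y\otimes z)^{\otimes p}$, with $C_p\subset\Sigma_{2p}$ permuting the
$p$ pairs. The shuffle carries this subgroup to the diagonal of $C_p\times C_p$,
and carries $(y\otimes z)^{\otimes p}$ to
$(-1)^{mnn'}y^{\otimes p}\otimes z^{\otimes p}$. Now apply \eqref{eq:diag} and
move $e_c$ past $y^{\otimes p}$.
\end{proof}

\subsection{Composites}
For a \emph{word} $\ba=(a_1,\dots,a_\ell)\in\N^\ell$, let
$D_\ba=D_{a_1}\cdots D_{a_\ell}$. We order $\N^\ell$ lexicographically,
comparing $a_1$ first. This is a well-order, and it is compatible with addition.

Let $\Gamma_0=1$ and $\Gamma_\ell=C_p\wr\Gamma_{\ell-1}$, a Sylow $p$-subgroup
of $\Sigma_{p^\ell}$. Define $e_\ba\in H_*(\Gamma_\ell;\F)$ by $e_\emptyset=1$
and $e_\ba=e_{a_1}\otimes e_{(a_2,\dots,a_\ell)}^{\otimes p}$. As $\Gamma_\ell$
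consists of even permutations, this class has an image
$$[\ba]_q\in H_*(\Sigma_{p^\ell};\F(q)).$$
A class $y$ of sign $q$ in the homology of an $E_\infty$-algebra defines a
linear map $\ev_y$ on $H_*(\Sigma_{p^\ell};\F(q))$: tensor with
$y^{\otimes p^\ell}$ and apply the structure map. The description of composition
in Section \ref{subsection:free} gives
\begin{equation}\label{eq:ev}
D_\ba y=\pm\ev_y[\ba]_q.
\end{equation}
The sign is the Koszul sign for moving the $e_{a_j}$ to the left of the copies
of $y$. For $\ba=(a,b)$ and $y$ of degree $n$, it is $(-1)^{mnb}$.

If $x$ generates a line $L$, then $\ev_x$ identifies
$H_*(\Sigma_{p^\ell};\F(q))$ with the charge $p^\ell$ part of $A(L)$. The
classes $[\ba]_q$ do not depend on $\fG$, $\varphi$, or $\cC$, and they depend
on the bidegree of $x$ only through $q$. We are therefore free to study them in
any $E_\infty$-algebra containing a class of sign $q$.

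\subsection{Upper indexing}
Set $v(2j+\e)=(-1)^j(m!)^\e$ for $j\in\Z$ and $\e\in\{0,1\}$. Since
$(m!)^2=(-1)^{m+1}$ in $\F_p$, we have
\begin{equation}\label{eq:v}
v(n+2)=-v(n)\qquad\text{and}\qquad v(n+n')=(-1)^{mnn'}v(n)v(n').
\end{equation}
For $y$ of bidegree $(g,n)$ and $s\in\frac12\Z$ with $(-1)^{2s}=\chi(g)$, define
\begin{equation}\label{eq:upper}
\beta^\e Q^sy=\frac{v(n)}{v(2s)}\,D_{(2s-n)(p-1)-\e}\,y.
\end{equation}
This one formula gives both the untwisted operations ($s\in\Z$) and the twisted
operations ($s\in\Z+\frac12$) of \cite[\S6.2]{Ber}.

\section{Free generators for the homology}\label{section:basis}

\subsection{Admissible sequences and words}
A sequence $I=(\e_1,s_1,\dots,\e_\ell,s_\ell)$ with $\e_j\in\{0,1\}$ and
$s_j\in\frac12\Z$ is \emph{admissible} for $g$ if $(-1)^{2s_j}=\chi(g)$ for all
$j$ and $s_{j-1}\leq ps_j-\e_j$ for $j>1$. Its \emph{excess} is
$$e(I)=2s_1-\e_1-\sum_{j\geq2}\bigl(2s_j(p-1)-\e_j\bigr),$$
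and the empty sequence has infinite excess. Write
$Q^I=\beta^{\e_1}Q^{s_1}\cdots\beta^{\e_\ell}Q^{s_\ell}$. Given a basis $S$ of
$H_{*,*}(X)$, consider the bigraded set of symbols
$$Q(S)=\{Q^Ix\mid x\in S\text{ of bidegree }(g,n),\ I\text{ admissible for }g,\
e(I)+\e_1>n\}.$$
Evaluating the operations defines a charge-preserving map of algebras
$$\Psi_X\colon\cS(Q(S))\to A(X),$$
where $Q^Ix$ has charge $p^\ell$. We first translate these conditions to lower
indexing.

\begin{defn}
A word $\ba\in\N^\ell$ is \emph{$q$-admissible} if it is empty, or if
$a_j=i_j(p-1)-\e_j$ with $\e_j\in\{0,1\}$, where
\begin{gather}
(-1)^{i_\ell}=q\quad\text{and}\quad i_{j-1}\equiv i_j-\e_j\pmod 2
\quad\text{for }j>1,\label{eq:parity}\\
i_{j-1}\leq i_j-\e_j\quad\text{for }j>1.\label{eq:ineq}
\end{gather}
\end{defn}

Until Section \ref{subsection:theorem}, let $L$ be a line whose generator $x$
has bidegree $(g,n)$ and sign $q$. Let $\Pi$ be the set of monomials $y^{p^k}$
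with $y\in Q(\{x\})$ and $k\geq0$, where $k=0$ if $q(y)=-1$.

\begin{lem}\label{lem:dictionary}
The set $\Pi$ is in bijection with the set of $q$-admissible words, in such a
way that $\Psi_L$ sends the monomial corresponding to $\ba$ to a unit multiple
of $D_\ba x$.
\end{lem}

\begin{proof}
In $Q^Ix$, suppose that the $j$th operation is applied to a class of degree
$n_j$. Put $i_j=2s_j-n_j$ and $a_j=i_j(p-1)-\e_j$. Then $I$ and $\ba$ determine
each other, $Q^Ix\doteq D_\ba x$, and
$$i_\ell=2s_\ell-n,\qquad i_j-\e_j-i_{j-1}=2(ps_j-\e_j-s_{j-1}),\qquad
i_1=e(I)+\e_1-n.$$
Hence $Q(\{x\})$ corresponds to the $q$-admissible words $\bb$ that do not begin
with $0$. Any other $q$-admissible word is uniquely of the form
$(0,\dots,0,\bb)$. Conversely, such a word is $q$-admissible exactly when
$D_\bb x$ has sign $+1$. Since $D_0$ is the $p$th power, the lemma follows.
\end{proof}

\subsection{Inadmissible words}
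The following lemma is our substitute for the Adem relations.

\begin{lem}\label{lem:straighten}
If $a\geq b+2$, then $[a,b]_q$ is a linear combination of classes $[a',b']_q$
with $a'<a$.
\end{lem}

\begin{proof}
Suppose not. Then some $f\in H^{a+pb}(\Sigma_{p^2};\F(q))$ is nonzero on
$[a,b]_q$ and zero on every $[a',b']_q$ with $a'<a$. Let
$E=C_p\times C_p\subset\Gamma_2$ be the product of the outer copy of $C_p$ with
the diagonal of $C_p^p$. Its cohomology is a free module over $\F[t_1,t_2]$,
where $t_1$ comes from the outer factor.

By the splitting behind \eqref{eq:cyclic}, the $H^*(C_p)$-module
$H^*(\Gamma_2)=H^*(C_p;H^*(C_p)^{\otimes p})$ is the sum of the free module on
the classes $Pw_{b'}$ and a module $T$ coming from the free orbits. Elements of
$T$ vanish on all $e_{(a',b')}$. They are killed by $t_1$, so they restrict to
zero on $E$. The classes $w_{a'}Pw_{b'}$ are dual to the $e_{(a',b')}$ up to
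units. Therefore
$$f|_E=\sum_{\substack{a'+pb'=a+pb\\ a'\geq a}}\lambda_{a'}\,w_{a'}\cdot
(Pw_{b'})|_E\qquad\text{with }\lambda_a\neq0.$$
This class is nonzero: if $b'$ is least with $\lambda_{a'}\neq0$, then by
\ref{S1} the monomial $w_{a'}t^{mb'}\times w_{b'}$ occurs in that summand and in
no other. It is also divisible by $t_1^k$, where $k=\lfloor a/2\rfloor$.

Now $E$ is the group of translations of the set $\F_p^2$, so it is normalized by
$\GL_2(\F_p)\subset\Sigma_{p^2}$. Hence $\GL_2(\F_p)$ preserves $f|_E$ up to
sign. It follows that $f|_E$ is divisible by the $k$th power of each of the
$p+1$ pairwise coprime linear forms $t_1$ and $t_2+ct_1$, $c\in\F_p$, and thus
by the product of these powers. Comparing degrees gives
$$a+pb\geq2k(p+1)\geq(a-1)+p(a-1)\geq a-1+p(b+1),$$
which is absurd.
\end{proof}

\begin{prop}\label{prop:span}
The classes $D_\ba x$ with $\ba$ $q$-admissible span all composites $D_\bb x$.
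\end{prop}

\begin{proof}
By Lemma \ref{lem:ops}(ii), $D_\ba x=0$ unless the letters have the form
$a_j=i_j(p-1)-\e_j$ and satisfy \eqref{eq:parity}. If they do, but
\eqref{eq:ineq} fails at $j$, then $i_{j-1}\geq i_j-\e_j+2$, so that
$$a_{j-1}-a_j\geq(2-\e_j)(p-1)-1+\e_j\geq2.$$
Apply Lemma \ref{lem:straighten} to $(a_{j-1},a_j)$, and evaluate on
$D_{a_{j+1}}\cdots D_{a_\ell}x$ using \eqref{eq:ev}. The remaining operations
are Frobenius linear, so this writes $D_\ba x$ as a combination of classes
$D_\bb x$ with $\bb<\ba$. We conclude by induction on the well-ordered set
$\N^\ell$.
\end{proof}

\subsection{Independence of admissible words}

\begin{prop}\label{prop:indep}
The classes $D_\ba x$ with $\ba$ $q$-admissible are linearly independent.
\end{prop}

\begin{proof}
Words of different lengths have different charges, so fix $\ell\geq1$. For each
$q$-admissible $\ba\in\N^\ell$, we will find a linear functional that is nonzero
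on $[\ba]_q$ and zero on $[\bb]_q$ for all $\bb<\ba$. By \eqref{eq:ev}, this
suffices.

Put $h=p-1$. The total reduced power sends $u$ to $u$ and $t^{p^k}$ to
$t^{p^k}+t^{p^{k+1}}$. By \ref{S2} and Lemma \ref{lem:ops}(ii), the only nonzero
operations on the classes $u,t,t^p,t^{p^2},\dots$ of $H^*(BC_p)$ are therefore
the \emph{steps}
$$u\xmapsto{\ D_{h-1}\ }t\xmapsto{\ D_0\ }t^p\xmapsto{\ D_0\ }t^{p^2}
\xmapsto{\ D_0\ }\cdots,$$
written up to units, and the \emph{loops} $D_hu\doteq u$ and
$D_{2hp^k}t^{p^k}\doteq t^{p^k}$. The step arriving at a class has a smaller
index than the loop at that class, and the operation applied last is compared
first. So among the words of length $\ell$ carrying $y$ to $z$, the least is the
one that performs all its loops at $y$. For $1\leq j\leq\ell$ this gives the
following table, in which each initial block has $j-1$ zeros.
$$
\begin{array}{c|c|l}
y&z&\text{least word}\\ \hline
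u&u&\mathbf h=(h,\dots,h)\\
u&t^{p^{j-1}}&\mathbf u_j=(0,\dots,0,h-1,h,\dots,h)\\
t&t^{p^{j-1}}&\mathbf t_j=(0,\dots,0,2h,2h,\dots,2h)
\end{array}
$$
A $q$-admissible word is a sum of these words with nonnegative integer
multiplicities:
$$\ba=(i_1-\e_1)\,\mathbf h+\sum_{j=1}^\ell\e_j\,\mathbf u_j
+\sum_{j=2}^\ell\frac{i_j-\e_j-i_{j-1}}{2}\,\mathbf t_j.$$
List the summands, with repetition, as $\ba^1,\dots,\ba^N$. In each coordinate
at most one of them is odd. Let $(y_\nu,z_\nu)$ be the pair belonging to
$\ba^\nu$ in the table, and consider
$$y=y_1\times\dots\times y_N,\qquad z=z_1\times\dots\times z_N$$
in $H^*((BC_p)^N;\F)$, with $y=z=1$ if $N=0$. The number of factors $u$ in $y$
is $i_1+\e_2+\dots+\e_\ell$, which has the parity of $i_\ell$. Thus $y$ has sign
$q$.

By the Cartan formula,
$$D_\bb y=\sum\pm D_{\bb^1}y_1\times\dots\times D_{\bb^N}y_N,$$
summed over the decompositions $\bb=\bb^1+\dots+\bb^N$ with at most one odd entry
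in each coordinate. A term contributes to the coefficient of the monomial $z$
only if each $\bb^\nu$ carries $y_\nu$ to $z_\nu$, and then
$\bb^\nu\geq\ba^\nu$ for all $\nu$. So no term contributes when $\bb<\ba$, and
exactly one contributes when $\bb=\ba$. The coefficient of $z$ in $\ev_y(-)$ is
the required functional.
\end{proof}

\subsection{The basis theorem}\label{subsection:theorem}

\begin{thm}\label{thm:basis}
For every $X\in\Mod_{\Fvp}$ and every basis $S$ of $H_{*,*}(X)$, the map
$$\Psi_X\colon\cS(Q(S))\to H_{*,*}(E_\infty(X))$$
is an isomorphism of commutative algebras.
\end{thm}

\begin{proof}
Cycles representing $S$ define a quasi-isomorphism from a direct sum of lines to
$X$. Both sides of $\Psi$ take finite sums of lines to tensor products, by
\eqref{eq:exp}, and both are colimits over the finite subsets of $S$. We may
thus assume that $X=L$ is a line with generator $x$. Write $A=A(L)$,
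$\cS=\cS(Q(\{x\}))$, and $\Psi=\Psi_L$. By Lemma \ref{lem:dictionary} and
Propositions \ref{prop:span} and \ref{prop:indep},
\begin{equation}\label{eq:key}
\Psi\text{ carries }\Pi\text{ bijectively to a basis of the span of all the }
D_\ba x.
\end{equation}
We will twice use that if $k\geq2$ is not a power of $p$, then $\binom ki$ is
prime to $p$ for some $0<i<k$.

\subsubsection{Surjectivity}
By \eqref{eq:key}, the image of $\Psi$ is the subalgebra generated by all the
$D_\ba x$. By Lemma \ref{lem:ops}, it is closed under the operations $D_a$. It
contains charges $0$ and $1$, and we induct on the charge $k\geq2$. By transfer,
a subgroup of index prime to $p$ surjects on homology. If $k$ is not a power of
$p$, we can take this subgroup to be some $\Sigma_i\times\Sigma_{k-i}$ with
$0<i<k$, so charge $k$ is spanned by products of classes of smaller charge. If
$k$ is a power of $p$, we can take $C_p\wr\Sigma_{k/p}$. By \eqref{eq:cyclic},
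charge $k$ is then spanned by such products together with classes $D_ay$, where
$y$ has charge $k/p$. All of these lie in the image.

\subsubsection{Injectivity}
The diagonal $L\to L\oplus L$ and \eqref{eq:exp} give a map of algebras
$\Delta\colon A\to A\dc A$. The operations are natural and additive, so
$$\Delta(D_\ba x)=D_\ba x\otimes1+1\otimes D_\ba x.$$
Hence $\Psi$ respects coproducts if we declare the generators of $\cS$ to be
primitive.

The coproduct of a monomial $\prod y^{k_y}$ in $\cS$ is a combination of the
tensors $\prod y^{i_y}\otimes\prod y^{k_y-i_y}$, with coefficients
$\prod\binom{k_y}{i_y}$ up to units. Distinct monomials involve disjoint sets of
tensors, so the primitives are spanned by the primitive monomials. Such a
monomial involves just one generator, with exponent a power of $p$. In other
words, it belongs to $\Pi$.

Suppose that $z\in\ker\Psi$ is nonzero of least charge, which is necessarily
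positive. Then $\Delta z-z\otimes1-1\otimes z$ is killed by $\Psi\dc\Psi$. It
lies in a sum of tensor products of parts of smaller charge, on which
$\Psi\dc\Psi$ is injective. So $z$ is primitive and lies in the span of $\Pi$,
contradicting \eqref{eq:key}.
\end{proof}

\section{Free allowable Dyer--Lashof algebras}\label{section:allowable}

We now turn to the functorial statement. The following definition spells out, in
terms of elements, the structure described by monads in \cite[\S8]{Ber}. We take
$\binom ab$ to be zero unless $0\leq b\leq a$.

\begin{defn}\label{defn:allowable}
An \emph{allowable Dyer--Lashof algebra} is a commutative algebra $B$ in
$\Mod_{\Fvp}$ with zero differential, together with operations
$$\beta^\e Q^s\colon B_{g,n}\to B_{g^p,\,n+2s(p-1)-\e},\qquad
(-1)^{2s}=\chi(g),$$
which are Frobenius linear and natural in $g$. They satisfy the following
relations for $y\in B_{g,n}$.
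\begin{enumerate}
\item $\beta^\e Q^sy=0$ if $2s<n+\e$, and $Q^sy=y^p$ if $2s=n$. Every operation
other than $Q^0$ kills $1$.
\item (Cartan formulas)
$$\beta^\e Q^s(yz)=\sum_{j+k=s}\ \sum_{\e'+\e''=\e}(-1)^{4jkm+\e''n}\,
\beta^{\e'}Q^jy\cdot\beta^{\e''}Q^kz.$$
\item (Adem relations) Let $i$ range over $s+\Z$, and put
$\sigma_i=\chi(g)^m(-1)^{r-i}$. If $r>ps$, then
$$\beta^\e Q^rQ^sy=\sum_i\sigma_i\binom{(i-s)(p-1)-1}{r-(p-1)s-i-1}
\beta^\e Q^{r+s-i}Q^iy.$$
If $r\geq ps$, then
\begin{align*}
\beta^\e Q^r\beta Q^sy={}&(1-\e)\sum_i\sigma_i\binom{(i-s)(p-1)}{r-(p-1)s-i}
\beta Q^{r+s-i}Q^iy\\
&-\sum_i\sigma_i\binom{(i-s)(p-1)-1}{r-(p-1)s-i}\beta^\e Q^{r+s-i}\beta Q^iy.
\end{align*}
\end{enumerate}
We write $\mathbf W(V)$ for the free such algebra on a module $V$ with zero
differential.
\end{defn}

The classical Adem relations \cite[Theorem 4.7]{May} assert that (iii) holds in
the homology of $\Z$-graded $E_\infty$-algebras over $\F_p$, that is, when $\fG$
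is trivial and $\F=\F_p$.

\begin{prop}\label{prop:allowable}
The homology of an $E_\infty$-algebra in $\Mod_{\Fvp}$ is an allowable
Dyer--Lashof algebra.
\end{prop}

\begin{proof}
Naturality in $g$ holds by construction. Frobenius linearity and relations (i)
and (ii) are Lemma \ref{lem:ops}, rewritten using \eqref{eq:v} and
\eqref{eq:upper}.

For (iii), let $\delta\in\{0,1\}$ and put
$$a=\bigl(2r-n-2s(p-1)+\delta\bigr)(p-1)-\e,\qquad b=(2s-n)(p-1)-\delta.$$
The definition of $v$ gives
\begin{align*}
v(n-\delta+2s(p-1))&=\chi(g)^mv(n-\delta),\\
(-1)^{mn\delta}v(n)v(n-\delta)&=(-1)^{(m+1)n}(-m!)^\delta.
\end{align*}
By \eqref{eq:ev} and \eqref{eq:upper}, therefore,
$$\beta^\e Q^r\beta^\delta Q^sy=\frac{(-1)^{(m+1)n}\chi(g)^m}{v(2r)v(2s)}\,
(-m!)^\delta\,\ev_y[a,b]_q,$$
where $q=q(y)$ and $[a,b]_q=0$ if an index is negative. By \eqref{eq:v}, the
fraction has the same value on every term of a given Adem relation. The relation
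thus follows from an $\F_p$-linear identity among the classes $[a,b]_q$, and
this identity depends on $g$ only through $\chi=\chi(g)$.

When $\chi=1$, the identity holds by the classical Adem relation for the
generator of a free algebra, where $\ev$ is injective. When $\chi=-1$, make the
substitution
$$(\chi,n,r,s,i)\longmapsto
\bigl(-\chi,\ n+1,\ r+\tfrac p2,\ s+\tfrac12,\ i+\tfrac12\bigr).$$
This preserves $q$, $r-ps$, the indices $(a,b)$ of every term, the binomial
coefficients, and the signs $\sigma_i$. So the identity is one of those already
known for $\chi=1$.
\end{proof}

\begin{cor}\label{cor:free}
For $X\in\Mod_{\Fvp}$, the natural map
$$\mathbf W(H_{*,*}(X))\to H_{*,*}(E_\infty(X))$$
is an isomorphism of allowable Dyer--Lashof algebras.
\end{cor}

\begin{proof}
Choose a basis $S$. The isomorphism $\Psi_X$ factors as
$$\cS(Q(S))\to\mathbf W(H_{*,*}(X))\to H_{*,*}(E_\infty(X)),$$
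so it is enough to show that the first map is onto. By the Cartan formulas, its
target is generated as an algebra by the elements $Q^Ix$ with $x\in S$. Attach
to each its word $\ba$ as in Lemma \ref{lem:dictionary}. By relation (i), the
element vanishes if a letter is negative. If $I$ is not admissible, an Adem
relation applies to two adjacent operations. Nonzero terms on its right-hand
side have $pi\geq r$, with $pi>r$ in the last sum, so the degree of the inner
operation strictly increases. The corresponding letters $(a,b)$ keep the value
of $a+pb$ while $b$ increases, and so the word decreases. By induction, the
admissible $I$ suffice. By the proof of Lemma \ref{lem:dictionary} and relation
(i), each remaining $Q^Ix$ is a power of an element of $Q(S)$.
\end{proof}

\begin{rem}\label{rem:sign}
In \cite[\S6.2 and \S8.1]{Ber}, the first sum in the relation for $Q^r\beta Q^s$
is printed without the factor $\chi(g)^m$. This makes a difference only when
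$\chi(g)=-1$ and $p\equiv3\pmod4$, and it does not affect Theorem
\ref{thm:basis}. The factor is needed for Corollary \ref{cor:free}. For example,
if $p=3$ and $x$ is a free generator of bidegree $(g,0)$ with $\chi(g)=-1$, then
Proposition \ref{prop:allowable} gives
$$Q^{3/2}\beta Q^{1/2}x=\beta Q^{3/2}Q^{1/2}x.$$
Omitting the factor would reverse the sign of the right-hand side, which is
nonzero by Theorem \ref{thm:basis}.
\end{rem}

\end{document}
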